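\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\class}[1]{\ensuremath{\mathbf{#1}}}
\renewcommand{\P}{\class{P}}
\newcommand{\FP}{\class{FP}}
\newcommand{\PP}{\class{PP}}
\newcommand{\PH}{\class{PH}}
\newcommand{\CH}{\class{CH}}
\newcommand{\BP}{\class{BP}}
\newcommand{\GapP}{\class{GapP}}
\newcommand{\prBQP}{\class{prBQP}}
\newcommand{\QMA}{\class{QMA}}
\newcommand{\QCMA}{\class{QCMA}}
\newcommand{\QCPH}{\class{QCPH}}
\newcommand{\QCMAH}{\class{QCMAH}}
\newcommand{\QCS}{\class{QC\Sigma}}
\newcommand{\OGAP}{\class{OGAP}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\YES}{\mathrm{YES}}
\newcommand{\NO}{\mathrm{NO}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
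\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\title{Toda's Theorem for the Quantum-Classical Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toda~\cite{Tod91} proved that the polynomial hierarchy is contained in $\P^{\PP}$.
Whether this remains true when the verifier of the alternating classical proofs is a
quantum computer has been open since 2018. Gharibian, Santha, Sikora, Sundaram and
Yirka~\cite{GSS22}, who introduced the resulting hierarchy $\QCPH$, placed it in
$\P^{\PP^{\PP}}$. Miloschewsky, Podder and Rudolph~\cite{MPR26} recently improved the
bound to $\BP\cdot\PP$ and asked whether it can be improved to $\P^{\PP}$.

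We answer this question: $\QCPH\subseteq\P^{\PP}$. The same bound holds for the
hierarchy $\QCMAH\supseteq\QCPH$ of towers of $\QCMA$ machines that query promise
problems in superposition, and even for $\PP^{\QCMAH}$. Only the last oracle query of
our algorithm depends on the input; the others depend only on its length.

The proof adapts a method of Hirsch and Volkovich~\cite{HV26}, in which a counting oracle
constructs one short certificate for all inputs of a given length. Our certificate is a
list of pseudorandom samples of the witness space. It allows a bounded $\GapP$
expression to replace a maximum of exponentially many acceptance probabilities, even
when some of them violate the promise.
\end{abstract}

\thispagestyle{empty}
\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

\subsection{Toda's theorem and quantum verifiers}

Toda~\cite{Tod91} proved that exact counting can simulate any constant number of
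alternating quantifiers: $\PH\subseteq\P^{\PP}$, and in fact
$\PP^{\PH}\subseteq\P^{\PP}$. Gharibian, Santha, Sikora, Sundaram and
Yirka~\cite{GSS22} sought a quantum version of this theorem. In their
\emph{quantum-classical polynomial hierarchy} $\QCPH$, the quantifiers range over
classical strings, and the final predicate is evaluated by a bounded-error quantum
circuit. The first level is $\QCMA$. They proved $\QCPH\subseteq\P^{\PP^{\PP}}$, which is
one level of the counting hierarchy above Toda's bound. This remained the best bound until
Miloschewsky, Podder and Rudolph~\cite{MPR26} proved $\QCPH\subseteq\BP\cdot\PP$, that is,
gave a randomized reduction to $\PP$. Whether
\[
 \QCPH\subseteq\P^{\PP}
\]
is the first open question of~\cite{MPR26}. It is also recorded as open by Agarwal and
Ben-David~\cite{AB24} and, after~\cite{MPR26}, by Karaiskos, Raza, Rudolph, Koh and
Gharibian~\cite{KRR26}.

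\paragraph{The promise gap.}
If the verifier accepted every tuple of proofs with probability at least $2/3$ or at most
$1/3$, the bound would follow by relativizing Toda's theorem, since
$\PP^{\class{BQP}}=\PP$~\cite{FR99,GSS22}. However, a $\QCPH$ verifier may accept many
tuples with probability inside the gap $(1/3,2/3)$. Toda's proof has two steps: a
randomized reduction, and a summation over all its random seeds modulo a large power of
two. The second step relies on every seed, good or bad, producing an integer. An
acceptance probability inside the gap need not be close to an integer, even after
amplification.

\subsection{Advice generated by counting}

Instead of summing over all seeds, we find a good one. The plan comes from the proof by
Hirsch and Volkovich~\cite[Theorem~6.3]{HV26} that the languages of the oblivious symmetric
alternation class $\class{O_2^P}$ have circuits constructible with approximate counting.
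We take three features of that proof.
\begin{itemize}
\item A \emph{generator} sees only the input length and builds a collective certificate,
a short list that serves all inputs of this length. A \emph{decoder} then applies the
list to the input.
\item The counting oracle finds each member of the list bit by bit, by following an
average (see also~\cite{HV25}).
\item The construction has stages, and the certificate from one stage turns the search in
the next stage into a counting problem.
\end{itemize}
Our generator has a $\PP$ oracle. Our decoder is a \emph{gap function}, by which we mean
a $\GapP$ function divided by a power of two. On the generated advice, the decoder must
behave like an acceptance probability: it is at least $2/3$ on yes-instances, at most
$1/3$ on no-instances, and \emph{lies in $[0,1]$ on all inputs}. We call the resulting
class $\OGAP$ (Definition~\ref{def:ogap}). It is contained in $\P^{\PP}$, and we prove
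that it is closed under quantifiers. Boundedness outside the promise is what allows this
step to be repeated.

\subsection{Our results}

\begin{mainthm}[the quantum Toda theorem; Theorem~\ref{thm:qcph}]\label{thm:A}
$\QCPH\subseteq\P^{\PP}$.
\end{mainthm}

The polynomial hierarchy can also be defined by towers of oracles. The quantum-classical
version of this definition is the \emph{$\QCMA$ hierarchy}
\[
 \QCMAH=\QCMA\cup\QCMA^{\QCMA}\cup\QCMA^{\QCMA^{\QCMA}}\cup\cdots,
\]
studied in~\cite{AB24,Wan26,Cak26}. It contains $\QCPH$. We allow the oracles to be
promise problems, the queries to be made in superposition, and the witness to depend on
how queries outside the promise are answered. The $k$-th level of $\QCMAH$ lies in the
$k$-th level of the counting hierarchy $\CH$, because $\QCMA\subseteq\PP$ relativizes. We
know of no earlier result that places all of $\QCMAH$ in a fixed level of $\CH$. For this
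hierarchy we prove the strong form of Toda's theorem.

\begin{mainthm}[Theorem~\ref{thm:strong}]\label{thm:B}
$\QCMAH\subseteq\PP^{\QCMAH}\subseteq\P^{\PP}$. Moreover, every problem in $\PP^{\QCMAH}$
can be solved with one $\PP$ query, given an advice string computed in $\FP^{\PP}$ from
the input length.
\end{mainthm}

Both theorems rest on the following statement, which does not mention quantum
computation.

\begin{mainthm}[approximate maxima; Theorem~\ref{thm:max}]\label{thm:C}
For every gap function $p(x,y)$ with values in $[0,1]$, there is a gap function $Q$ with
the following property. From $1^n$ and $1^m$ one can compute in $\FP^{\PP}$ a string $a$
such that, for all $x$ of length at most $n$, we have $Q(x,a)\in[0,1]$ and
\[
 \max_{y\in\bit^m}p(x,y)\ge\tfrac23\ \Rightarrow\ Q(x,a)\ge\tfrac23,\qquad
 \max_{y\in\bit^m}p(x,y)\le\tfrac13\ \Rightarrow\ Q(x,a)\le\tfrac13 .
\]
\end{mainthm}

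\paragraph{Two byproducts.}
\begin{itemize}
\item \emph{A quantum proof at the top} (Corollary~\ref{cor:by}(a)). We have
$\QMA^{\QCMAH}\subseteq\P^{\PP}$.
\item \emph{Evidence that classical proofs cannot count} (Corollary~\ref{cor:by}(b)). If
$\PP\subseteq\QCMAH$, then both $\QCMAH$ and the counting hierarchy collapse.
\end{itemize}

\subsection{Techniques}

\paragraph{Collective samples (Theorem~\ref{thm:C}).}
Suppose first that $p$ is Boolean, and call $y$ a witness for $x$ if $p(x,y)=1$. Take
samples $B_0,\dots,B_m\subseteq\bit^m$, where $B_j$ has density about $2^{-j}$. If $B_j$
contains at most $K$ witnesses, then the inclusion--exclusion formula truncated at degree
$K$ equals $1$ when there are none and $0$ otherwise. If $B_j$ is overloaded, the formula
may be huge. We multiply the formulas for all samples. The product is correct provided
that the sparsest sample containing a witness is not overloaded, because its factor is
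then zero.

The generator chooses the samples from sparse to dense. The product over the samples
already chosen is the indicator of the inputs that have no witness in them, and these
inputs have few witnesses altogether. Using this product as a weight, we write a gap
function that measures how badly a candidate for the next sample represents the witnesses
of the remaining inputs. Any candidate that is no worse than average works for all of
them.

\paragraph{Staggered thresholds.}
For general $p$, we first apply a polynomial that approximates a threshold function. The
factor that was zero is now only small, and it must outweigh the other factors. Their
size is bounded in terms of $K$ and $m$ alone, so we can choose the accuracy of the
threshold last. Values of $p$ near the threshold still cause trouble: they can overload
a sample without making any factor small. We therefore give sparser samples lower
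thresholds. A value that is borderline for one sample is then a clear witness for every
sparser sample.

\paragraph{Superposition queries (Theorem~\ref{thm:B}).}
The expected acceptance probability of a verifier is a gap function when its oracle has
independent random bits whose biases are gap functions. We obtain the biases by applying
thresholds to the decoder of the oracle problem. The difficulty is that each outcome of
this random oracle may need a different witness. We let the witness also specify a
pseudorandom threshold for every query, with a short list of exceptions. For a suitable
choice, the verifier puts little query weight on the bits that remain random.

\subsection{Related work}

\paragraph{Sampling and derandomization.}
Sampling witnesses at all densities goes back to Valiant and Vazirani~\cite{VV86}.
Products over such samples underlie the probabilistic polynomials of Beigel, Reingold and
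Spielman~\cite{BRS91} and Tarui~\cite{Tar93}; see also Toda and Ogiwara~\cite{TO92}.
Applying conditional expectations to a sum of high moments, over a sample space of limited
independence, is a technique of Berger and Rompel~\cite{BR91} and Motwani, Naor and
Naor~\cite{MNN94}. Our moment bound is of the type proved by Bellare and
Rompel~\cite{BR94}. We add two ingredients: the use of the partial decoder as a weight,
and the staggered thresholds that keep it bounded on every input.

\paragraph{Quantum verifiers and promises.}
Aharonov, Ben-Or, Brand\~ao and Sattath~\cite{ABBS22} cut the promise gap into many
intervals in their isolation theorem for $\QCMA$. Choosing a random interval for each
oracle query is the method by which~\cite{MPR26} proves $\prBQP^{\prBQP}=\prBQP$. The same
paper removes a $\prBQP$ oracle from a $\PP$ machine by taking an expectation over sampled
answers; Lemma~\ref{lem:random} and the last step of Theorem~\ref{thm:strong} follow that
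idea. The claim in the proof of Theorem~\ref{thm:closure} is a variant, for limited
independence, of the random restriction arguments of Aaronson, Ingram and
Kretschmer~\cite{AIK22}, Agarwal and Ben-David~\cite{AB24}, and Wang~\cite{Wan26}. In a
different direction, \cite{KRR26} proves a $\P^{\PP}$ bound for a level of a hierarchy
that involves a quantum proof.

\subsection{Organization}
Definitions and basic tools are collected in Section~\ref{sec:prelim}.
Theorem~\ref{thm:C} is proved in Section~\ref{sec:max}, Theorem~\ref{thm:A} in
Section~\ref{sec:toda}, and Theorem~\ref{thm:B} in Section~\ref{sec:oracles}. We end with
open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We write $\bit^{\le n}$ for the set of strings of length at most $n$; it has fewer than
$2^{n+1}$ elements. The indicator of a statement $S$ is $[S]$. Polynomials that bound
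resources are assumed to be positive and nondecreasing. Quantum circuits are generated
from the input in polynomial time, start in a computational basis state, and consist of
Hadamard, Toffoli and NOT gates. This gate set is universal~\cite{Shi03}. An oracle
circuit may also contain gates $|z,b\rangle\mapsto|z,b\oplus O(z)\rangle$, where a
language $O$ is identified with its characteristic function.

\subsection{Promise problems and oracle access}
A promise problem $\Pi$ consists of two disjoint sets of strings, $\Pi_\YES$ and
$\Pi_\NO$. Its complement exchanges them. A \emph{completion} of $\Pi$ is a language that
contains $\Pi_\YES$ and is disjoint from $\Pi_\NO$. We write $\Pi\in\P^{\PP}$ if $\Pi$ has
a completion in $\P^{\PP}$. Access to a promise oracle is \emph{robust} in the sense
of~\cite{MPR26}: one machine must work for every completion.

\begin{definition}\label{def:oracle}
Let $\Pi$ and $\Gamma$ be promise problems. We write $\Gamma\in\QCMA^{\Pi}$ if there are a
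polynomial $m$ and a polynomial-time quantum oracle verifier $V$ such that, for every
completion $O$ of $\Pi$,
\begin{align*}
 x\in\Gamma_\YES&\Rightarrow\exists w\in\bit^{m(|x|)}\ \ \Pr[V^O(x,w)\text{ accepts}]\ge2/3,\\
 x\in\Gamma_\NO&\Rightarrow\forall w\in\bit^{m(|x|)}\ \ \Pr[V^O(x,w)\text{ accepts}]\le1/3.
\end{align*}
The class $\QMA^{\Pi}$ is defined in the same way with a quantum witness. For a clocked
nondeterministic polynomial-time oracle machine, let $\gap(x,O)$ be the number of its
accepting paths minus the number of its rejecting paths. We write $\Gamma\in\PP^{\Pi}$ if
some such machine satisfies, for every completion $O$ of $\Pi$, $\gap(x,O)>0$ for
$x\in\Gamma_\YES$ and $\gap(x,O)\le0$ for $x\in\Gamma_\NO$. A class in the exponent stands
for the union over its members.
\end{definition}

Allowing only languages as oracles, or demanding one witness for all completions, gives
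subclasses. Our upper bounds therefore apply to those variants too.

\subsection{Complexity classes}

\begin{definition}[$\QCPH$~\cite{GSS22}]
For $k\ge0$, a promise problem $\Gamma$ is in $\QCS_k$ if there are a polynomial $m$ and a
polynomial-time quantum verifier $V$ such that, with $k$ alternating quantifiers over
$\bit^{m(|x|)}$,
\begin{align*}
 x\in\Gamma_\YES&\Rightarrow\exists y_1\forall y_2\cdots\ \Pr[V(x,y_1,\dots,y_k)\text{ accepts}]\ge2/3,\\
 x\in\Gamma_\NO&\Rightarrow\forall y_1\exists y_2\cdots\ \Pr[V(x,y_1,\dots,y_k)\text{ accepts}]\le1/3.
\end{align*}
Thus $\QCS_0=\prBQP$ and $\QCS_1=\QCMA$. We put $\QCPH=\bigcup_k\QCS_k$.
\end{definition}

\begin{definition}[$\QCMAH$]
Let $\QCMA_0=\P$ and $\QCMA_{k+1}=\QCMA^{\QCMA_k}$. We put $\QCMAH=\bigcup_k\QCMA_k$.
\end{definition}

Since classical proofs can be reused, repetition shows that the constants $2/3$ and $1/3$
are immaterial in both definitions.

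A \emph{gap function} is a function $f(z)=g(z)/2^{r(z)}$, where $g\in\GapP$ and $r$ is a
nonnegative integer function that is computable in polynomial time and bounded by a
polynomial in $|z|$. Four standard results will be needed.
\begin{itemize}
\item[(F1)] Gap functions include the dyadic rationals whose binary expansions are
computable in polynomial time. They are closed under polynomial-time substitutions, under
sums over polynomial-time decidable sets of strings of polynomial length, and under
products of polynomially many factors. This follows from the closure properties of
$\GapP$~\cite{FFK94} by passing to a common denominator. A gap function $f$ can be
evaluated exactly in $\FP^{\PP}$, and $\{z:f(z)>0\}\in\PP$.
\item[(F2)] The acceptance probability of a polynomial-time quantum verifier is a gap
function of its classical inputs~\cite{FR99}.
\item[(F3)] A \emph{seed} of $tr$ bits describes a polynomial of degree less than $t$ over
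$\mathbb F_{2^r}$. For a uniform seed, the values at any $t$ or fewer distinct points are
independent and uniform. They are computable in time polynomial in $t$ and $r$
(see~\cite{Sho90} for the construction of the field).
\item[(F4)] Consider a quantum circuit with a fixed input and $T\ge1$ oracle gates, run with
oracle $O$. Let $q_z(O)$ be the probability that the query register holds $z$ when it is
measured just before a uniformly chosen oracle gate. Then $\sum_zq_z(O)=1$, and $q_z(O)$
is a polynomial of degree at most $2T$ in the bits of $O$~\cite{BBC01}. If $O'$ differs
from $O$ only on a set $S$, the acceptance probabilities with $O$ and $O'$ differ by at
most $4T\sqrt{\sum_{z\in S}q_z(O)}$~\cite{BBBV97}.
\end{itemize}

\subsection{Generators and gap decoders}

A \emph{generator} is a deterministic polynomial-time transducer with a $\PP$ oracle that
is run on inputs $1^n$. The next class is a version of the generator--decoder classes
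of~\cite{HV26}.

\begin{definition}[$\OGAP$]\label{def:ogap}
A promise problem $\Pi$ is in $\OGAP$ (``oblivious gap'') if there are a generator $G$ and
a gap function $D$ such that, for every $n$ and every $x\in\bit^{\le n}$, the number
$D(x,G(1^n))$ lies in $[0,1]$, is at least $2/3$ if $x\in\Pi_\YES$, and is at most $1/3$ if
$x\in\Pi_\NO$.
\end{definition}

Nothing is required of $D$ on other advice strings.

\begin{proposition}\label{prop:basic}
$\prBQP\subseteq\OGAP\subseteq\P^{\PP}$, and $\OGAP$ is closed under complement.
\end{proposition}

\begin{proof}
The first containment is (F2). For the second, compute $D(x,G(1^{|x|}))$ by (F1) and compare
it with $1/2$. For the complement, use the decoder $1-D$.
\end{proof}

The following lemma is the exact-counting form of~\cite[Lemma~5.1]{HV26}; it is the method
of conditional expectations.

\begin{lemma}[below-average seeds]\label{lem:average}
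Let $\Phi$ be a gap function. Given $z$ and $1^r$, one can compute in $\FP^{\PP}$ a string
$h\in\bit^r$ with $\Phi(z,h)\le2^{-r}\sum_{h'\in\bit^r}\Phi(z,h')$.
\end{lemma}

\begin{proof}
By (F1), we can compute the average of $\Phi(z,\cdot)$ over the strings with a given
prefix. Start with the empty prefix, and $r$ times append a bit that does not increase this
average.
\end{proof}

\begin{lemma}[soft thresholds]\label{lem:soft}
Let $0\le\alpha<\beta\le1$ be rational, let $\delta<1$ be a power of $1/2$, and let
$R=\lceil2\log_2(1/\delta)/(\beta-\alpha)^2\rceil$. There is a polynomial
$U^\delta_{\alpha,\beta}$ that maps $[0,1]$ into $[0,1]$, $[0,\alpha]$ into $[0,\delta]$,
and $[\beta,1]$ into $[1-\delta,1]$. If $f$ is a gap function, then
$U^\delta_{\alpha,\beta}(f(z))$ is a gap function of $(z,\alpha,\beta,1^R)$.
\end{lemma}

\begin{proof}
Let $U^\delta_{\alpha,\beta}(v)=\sum_{i\ge R(\alpha+\beta)/2}\binom Ri v^i(1-v)^{R-i}$. By
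Hoeffding's inequality, both errors are at most $e^{-R(\beta-\alpha)^2/2}\le\delta$. The
last statement follows from (F1).
\end{proof}

\begin{lemma}[cf.~\cite{BR94}]\label{lem:moment}
Let $t\ge2$ be even. Let $b_y$ be finitely many $t$-wise independent random bits of mean
$\rho$, and let $u_y\in[0,1]$ satisfy $\rho\sum_yu_y\le3600t$. Then
$\Ex\bigl(\sum_y(b_y-\rho)u_y\bigr)^t\le(200t)^t$.
\end{lemma}

\begin{proof}
Put $S=\sum_y(b_y-\rho)u_y$. The $t$-th moment of $S$ is the same as for fully independent
bits, so assume full independence. Let $\lambda=1/60$. Since $e^v\le1+v+v^2$ for
$|v|\le1$, we have
$\Ex e^{\pm\lambda S}\le\exp(\lambda^2\rho\sum_yu_y)\le e^t$. Also
$(\lambda S)^t\le t!\cosh(\lambda S)$. Hence $\Ex S^t\le(60et)^t\le(200t)^t$.
\end{proof}

\section{Collective samples and approximate maxima}\label{sec:max}

In this section $p$ is a fixed gap function. The algorithm receives a string $c$ and the
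numbers $n\ge0$ and $m\ge1$ in unary; in applications, $c$ is the advice generated for the
inner quantifiers. Put $X=\bit^{\le n}$ and $Y=\bit^m$. We assume that
\begin{equation}\label{eq:bounded}
 p(c,x,y)\in[0,1]\qquad\text{for all }x\in X,\ y\in Y .
\end{equation}

\subsection{Samples and thresholds}

We use the parameters
\[
 t=2(n+m+2),\quad C=1200t,\quad K=4C,\quad M=2^{(m+1)K},\quad \eta=2^{-mt},\quad
 \delta=\frac{\eta}{8M^{2m+2}} .
\]
The numbers $t$, $K$ and $\log_2(1/\delta)$ are polynomial in $n+m$. The set $Y$ has at most
$(2^m+1)^K\le M$ subsets of size at most $K$. Moreover,
\begin{equation}\label{eq:small}
 \eta\le1/64,\qquad\delta\le1/8,\qquad2^m\delta\le1,\qquad2(m+1)M\delta\le\eta/8 .
\end{equation}
For an integer $\ell$ and $x\in X$, let
\[
 \theta_\ell=\frac23-\frac{\ell}{12(m+1)},\qquad
 A_\ell(x)=\{y\in Y:p(c,x,y)\ge\theta_\ell\}.
\]
The sets $A_\ell(x)$ grow with $\ell$. For $-1\le\ell\le4m+1$ we have
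$1/3<\theta_{\ell+1}<\theta_\ell<1$, and we put
$u_\ell(x,y)=U^\delta_{\theta_{\ell+1},\theta_\ell}(p(c,x,y))$. By Lemma~\ref{lem:soft},
$u_\ell(x,y)\in[0,1]$ and
\begin{equation}\label{eq:u}
 u_\ell(x,y)\ge1-\delta\ \text{ if }y\in A_\ell(x),\qquad
 u_\ell(x,y)\le\delta\ \text{ if }y\notin A_{\ell+1}(x).
\end{equation}

Identify $Y$ with $\mathbb F_{2^m}$, and a seed $h\in\bit^{tm}$ with a polynomial of degree
less than $t$. For $0\le j\le m$, the \emph{sample of level $j$} with seed $h$ is
\[
 B_j(h)=\{y\in Y:\text{the first $j$ bits of $h(y)$ are zero}\}.
\]
For a uniform seed, the bits $[y\in B_j(h)]$ are $t$-wise independent with mean $2^{-j}$,
by (F3). Note that $B_0(h)=Y$ for every $h$.

\begin{definition}[good lists]\label{def:good}
Let $0\le j\le m+1$, let $h_j,\dots,h_m$ be seeds, and write $B_i=B_i(h_i)$. For
$j\le i\le m+1$ and an integer $s$, an input $x\in X$ is \emph{$(i,s)$-free} if
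\[
 B_{i'}\cap A_{4i'+s}(x)=\emptyset\qquad\text{for all $i'$ with $i\le i'\le m$}.
\]
The list $h_j,\dots,h_m$ is \emph{good} if the following hold for all $i$ with
$j\le i\le m$, all integers $s$ with $-3i\le s\le0$, and all $x\in X$:
\begin{align*}
 x\text{ is $(i,s)$-free}&\ \Rightarrow\ |A_{4i+s-1}(x)|\le2^iC,\tag{S1}\label{S1}\\
 x\text{ is $(i+1,s)$-free}&\ \Rightarrow\ |B_i\cap A_{4i+s+1}(x)|\le K.\tag{S2}\label{S2}
\end{align*}
\end{definition}

Condition \eqref{S1} says that an input missed by the samples has few witnesses. Condition
\eqref{S2} says that a sample is not overloaded unless a sparser one contains a witness.
Every input is $(m+1,s)$-free, and the empty list ($j=m+1$) is good. An $(i,s)$-free input
stays free if $i$ is increased or $s$ is decreased. The final decoder uses only the shift
$s=0$; the other shifts are needed to construct the list.

\subsection{The decoder}

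For seeds $h_j,\dots,h_m$, an integer $s$ with $-3j\le s\le0$, and $j\le i\le m$, define
\[
 F_{i,s}(x)=\sum_{S\subseteq B_i,\ |S|\le K}\ \prod_{y\in S}\bigl(-u_{4i+s}(x,y)\bigr),
 \qquad
 W_{j,s}(x)=\prod_{i=j}^{m}F_{i,s}(x)^2 .
\]
Empty products equal $1$. The number $W_{j,s}(x)$ is nonnegative. It is obtained from $p$ by
a fixed number of the operations in (F1) and Lemma~\ref{lem:soft}, where a set $S$ is
encoded as a sorted list. Hence it is a single gap function of
$(c,1^n,1^m,j,s,h_j,\dots,h_m,x)$.

\begin{lemma}\label{lem:decoder}
Let $h_j,\dots,h_m$ be a good list, let $-3j\le s\le0$, and let $x\in X$.
\begin{enumerate}
\item[\textup{(a)}] If $x$ is not $(j,s)$-free, then $W_{j,s}(x)\le\eta$.
\item[\textup{(b)}] If $x$ is $(j,s)$-free, then $W_{j,s}(x)\le1+\eta$.
\item[\textup{(c)}] If $x$ is $(j,s+1)$-free, then $W_{j,s}(x)\ge1-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $F_{i,s}(x)$ has at most $M$ terms, each of absolute value at most $1$, so
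$|F_{i,s}(x)|\le M$. Put $H_i=B_i\cap A_{4i+s+1}(x)$. By \eqref{eq:u}, a term with
$S\not\subseteq H_i$ has absolute value at most $\delta$. If $x$ is $(i+1,s)$-free, then
$|H_i|\le K$ by \eqref{S2}, so every subset of $H_i$ occurs in the sum. In this case,
\begin{equation}\label{eq:F}
 \Bigl|F_{i,s}(x)-\prod_{y\in H_i}\bigl(1-u_{4i+s}(x,y)\bigr)\Bigr|\le M\delta,
\end{equation}
and all factors of this product lie in $[0,1]$.

(a) Take the largest $i$ with $B_i\cap A_{4i+s}(x)\ne\emptyset$. Then $x$ is
$(i+1,s)$-free, and some factor of the product in \eqref{eq:F} is at most $\delta$. Thus
$|F_{i,s}(x)|\le2M\delta$. There are at most $m$ other levels, so
$W_{j,s}(x)\le(2M\delta)^2M^{2m}\le\eta$.

(b) Now \eqref{eq:F} holds for every $i\ge j$. By \eqref{eq:small},
$W_{j,s}(x)\le(1+M\delta)^{2(m+1)}\le e^{\eta/8}\le1+\eta$.

(c) Again \eqref{eq:F} holds for every $i\ge j$, and all sets $H_i$ are empty. Hence
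$W_{j,s}(x)\ge(1-M\delta)^{2(m+1)}\ge1-\eta$.
\end{proof}

\subsection{The generator}

\begin{lemma}[adding a sample]\label{lem:extend}
Let $0\le j\le m$. Given $(c,1^n,1^m)$ and a good list $h_{j+1},\dots,h_m$, one can compute
in $\FP^{\PP}$ a seed $h_j$ such that $h_j,\dots,h_m$ is good.
\end{lemma}

\begin{proof}
\emph{The potential.} For $-3j-2\le s\le0$, $x\in X$ and a seed $h$, let
\[
 \mu_s(x)=2^{-j}\sum_{y\in Y}u_{4j+s+1}(x,y),\qquad
 \Delta_s(x,h)=\sum_{y\in B_j(h)}u_{4j+s+1}(x,y)-\mu_s(x),
\]
and put
\[
 \Phi(h)=\sum_{s=-3j-2}^{0}\ \sum_{x\in X}W_{j+1,s-1}(x)\,\Delta_s(x,h)^t .
\]
Here $-1\le4j+s+1\le4m+1$ and $-3(j+1)\le s-1\le0$. So all terms are defined, and
Lemma~\ref{lem:decoder} applies to the weights. All terms are nonnegative, because $t$ is
even. By (F1), $\Phi$ is a gap function of $h$ and the given data. We compute $h_j$ by
Lemma~\ref{lem:average}, so that $\Phi(h_j)\le\Ex_h\Phi(h)$.

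\emph{Its average.} Fix $s$ and $x$. If $x$ is not $(j+1,s-1)$-free, the weight is at most
$\eta$ by Lemma~\ref{lem:decoder}(a). Since $|\Delta_s(x,h)|\le2^m$, the term is then at
most $\eta2^{mt}=1$.

Suppose that $x$ is $(j+1,s-1)$-free. Then $|A_{4j+s+2}(x)|\le2^{j+1}C$. For $j<m$ this is
\eqref{S1} at level $j+1$ and shift $s-1$, and for $j=m$ it is trivial. By \eqref{eq:u} and
\eqref{eq:small},
\begin{equation}\label{eq:mu}
 \mu_s(x)\le2C+2^m\delta\le3C=3600t .
\end{equation}
Lemmas~\ref{lem:moment} and~\ref{lem:decoder}(b) bound the expectation of the term by
$2(200t)^t$. There are at most $3(m+1)2^{n+1}$ terms, and
$3^t=81\cdot9^{n+m}>24(m+1)2^n$. Therefore
\[
 \Phi(h_j)\le12(m+1)2^n(200t)^t<\tfrac12(600t)^t=\tfrac12(C/2)^t .
\]

\emph{Every remaining input is served.} Let $-3j-2\le s\le0$, and let $x$ be
$(j+1,s)$-free. By Lemma~\ref{lem:decoder}(c), its weight $W_{j+1,s-1}(x)$ is at least
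$1/2$. Its term is at most $\Phi(h_j)$. The input $x$ is also $(j+1,s-1)$-free, so
\eqref{eq:mu} applies. Thus
\begin{equation}\label{eq:disc}
 |\Delta_s(x,h_j)|\le C/2\quad\text{and}\quad\mu_s(x)\le3C
 \qquad\text{for every $(j+1,s)$-free $x$}.
\end{equation}

\emph{The new list is good.} The conditions at levels $i>j$ do not involve $h_j$, so we
check level $j$. Let $B_j=B_j(h_j)$ and $-3j\le s\le0$. If $x$ is $(j+1,s)$-free, then
\eqref{eq:u} and \eqref{eq:disc} give
\[
 (1-\delta)\,|B_j\cap A_{4j+s+1}(x)|\le\mu_s(x)+\Delta_s(x,h_j)\le7C/2 .
\]
As $\delta\le1/8$ and $K=4C$, this proves \eqref{S2}.

Now let $x$ be $(j,s)$-free. Then $B_j$ is disjoint from $A_{4j+s}(x)$, so
$\sum_{y\in B_j}u_{4j+s-1}(x,y)\le2^m\delta\le1$. Also $x$ is $(j+1,s-2)$-free, and
$s-2\ge-3j-2$. Hence \eqref{eq:disc} at shift $s-2$ gives $\mu_{s-2}(x)\le1+C/2$, and
\[
 (1-\delta)\,|A_{4j+s-1}(x)|\le2^j\mu_{s-2}(x)\le2^j(1+C/2).
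\]
This proves \eqref{S1}.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:max}
For every gap function $p$ there are a gap function $Q$ and an $\FP^{\PP}$ algorithm with
the following property. On every input $(c,1^n,1^m)$ satisfying \eqref{eq:bounded}, the
algorithm outputs a string $a$ such that, for every $x\in\bit^{\le n}$, we have
$Q(x,a)\in[0,1]$ and
\[
 \max_{y\in\bit^m}p(c,x,y)\ge\tfrac23\ \Rightarrow\ Q(x,a)\ge\tfrac23,\qquad
 \max_{y\in\bit^m}p(c,x,y)\le\tfrac13\ \Rightarrow\ Q(x,a)\le\tfrac13 .
\]
\end{theorem}

\begin{proof}
Starting with the empty list, apply Lemma~\ref{lem:extend} for $j=m,m-1,\dots,0$. Each call
adds a seed of $tm$ bits, so the total time is polynomial. Output
$a=(c,1^n,1^m,h_0,\dots,h_m)$, and let
\[
 Q(x,a)=1-\tfrac34W_{0,0}(x).
\]
By Lemma~\ref{lem:decoder}(a,b), $0\le W_{0,0}(x)\le1+\eta\le4/3$, so $Q(x,a)\in[0,1]$.

If the maximum is at least $2/3=\theta_0$, then $A_0(x)\ne\emptyset$. Since $B_0=Y$, the
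input $x$ is not $(0,0)$-free, and $Q(x,a)\ge1-\eta\ge2/3$. If the maximum is at most
$1/3$, then $A_{4m+1}(x)=\emptyset$, so $x$ is $(0,1)$-free. By
Lemma~\ref{lem:decoder}(c), $Q(x,a)\le1/4+\eta\le1/3$.
\end{proof}

\section{The quantum Toda theorem}\label{sec:toda}

\begin{corollary}[closure under maxima]\label{cor:max}
Let $\Gamma$ be a promise problem, $G$ a generator, $m$ a polynomial and $p$ a gap
function. Suppose that for every $n$ and every $x\in\bit^{\le n}$, the numbers
$p(G(1^n),x,y)$ for $y\in\bit^{m(n)}$ lie in $[0,1]$, and their maximum is at least $2/3$
if $x\in\Gamma_\YES$ and at most $1/3$ if $x\in\Gamma_\NO$. Then $\Gamma\in\OGAP$.
\end{corollary}

\begin{proof}
The new generator runs the algorithm of Theorem~\ref{thm:max} on
$(G(1^n),1^n,1^{m(n)})$. The decoder is $Q$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:qcph}
$\QCPH\subseteq\OGAP\subseteq\P^{\PP}$.
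\end{theorem}

\begin{proof}
We prove $\QCS_k\subseteq\OGAP$ by induction on $k$. Proposition~\ref{prop:basic} gives the
case $k=0$ and the containment in $\P^{\PP}$. Let $\Gamma\in\QCS_{k+1}$ via $V$ and $m$.
Define a promise problem $\Pi$ on pairs $(x,y_1)$ with $|y_1|=m(|x|)$ by
\begin{align*}
 (x,y_1)\in\Pi_\YES&\iff\forall y_2\exists y_3\cdots\ \Pr[V(x,y_1,\dots,y_{k+1})\text{ accepts}]\ge2/3,\\
 (x,y_1)\in\Pi_\NO&\iff\exists y_2\forall y_3\cdots\ \Pr[V(x,y_1,\dots,y_{k+1})\text{ accepts}]\le1/3.
\end{align*}
Negating the output of $V$ shows that the complement of $\Pi$ is in $\QCS_k$. By induction
and Proposition~\ref{prop:basic}, $\Pi\in\OGAP$ via some $G$ and $D$.

Let the polynomial $N(n)$ bound the length of the pairs with $|x|\le n$. Generate
$a=G(1^{N(n)})$. For $y\in\bit^{m(n)}$, put $p(a,x,y)=D((x,y_1),a)$, where $y_1$ is the
prefix of $y$ of length $m(|x|)$. These values lie in $[0,1]$ for all $x\in\bit^{\le n}$.
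If $x\in\Gamma_\YES$, some pair $(x,y_1)$ is in $\Pi_\YES$. If $x\in\Gamma_\NO$, all such
pairs are in $\Pi_\NO$. Hence Corollary~\ref{cor:max} gives $\Gamma\in\OGAP$.
\end{proof}

The same problem $\Pi$ shows $\QCS_{k+1}\subseteq\QCMA^{\QCS_k}$: the witness is $y_1$, and
the verifier makes one classical query. This is why $\QCPH\subseteq\QCMAH$.

\section{Superposition queries to promise oracles}\label{sec:oracles}

\subsection{Oracles with independent random bits}

\begin{lemma}[cf.~\cite{MPR26}]\label{lem:random}
Let $f(x,O)$ be the acceptance probability of a polynomial-time quantum oracle circuit on a
classical input $x$, or the gap of a nondeterministic polynomial-time oracle machine. Let
$v$ be a gap function. There is a gap function $\bar f$ with the following property. Suppose
that all queries on input $x$ lie in a finite set $Z$, and that $v(c,z)\in[0,1]$ for
$z\in Z$. Then $\bar f(x,c)=\Ex f(x,O)$, where each $z\in Z$ belongs to $O$ independently
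with probability $v(c,z)$.
\end{lemma}

\begin{proof}
In both cases we can write
\[
 f(x,O)=2^{-r}\sum_\pi\sigma(\pi)\,[P_\pi\subseteq O\text{ and }N_\pi\cap O=\emptyset].
\]
Here $\pi$ ranges over strings of polynomial length. The number $r$, the sign
$\sigma(\pi)\in\{-1,0,1\}$ and the sets of queries $P_\pi,N_\pi$ are computable in
polynomial time from $x$ and $\pi$.

For a nondeterministic machine, $r=0$ and $\pi$ is a computation path with guessed oracle
answers. For a quantum circuit, let $r$ be the number of Hadamard gates. A path specifies
the output bit of each Hadamard gate and the answer of each oracle gate, and this determines
a sign and a final basis state. The amplitude of a basis state is $2^{-r/2}$ times the sum of
the signs of the paths that end in it and agree with $O$. So we let $\pi$ be a pair of paths
ending in the same accepting state, and $\sigma(\pi)$ the product of their signs. In either
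case, $P_\pi$ and $N_\pi$ are the sets of queries answered $1$ and $0$, respectively.

Terms with $P_\pi\cap N_\pi\ne\emptyset$ vanish, and we set $\sigma(\pi)=0$ for them. By
independence, the expectation is
\[
 \bar f(x,c)=2^{-r}\sum_\pi\sigma(\pi)\prod_{z\in P_\pi}v(c,z)\prod_{z\in N_\pi}(1-v(c,z)),
\]
which is a gap function by (F1).
\end{proof}

\subsection{Closure under \texorpdfstring{$\QCMA$}{QCMA} reductions}

\begin{theorem}\label{thm:closure}
$\QCMA^{\OGAP}\subseteq\OGAP$. Consequently, $\QCMAH\subseteq\OGAP$.
\end{theorem}

\begin{proof}
The second statement follows from the first by induction on the level. Let
$\Pi\in\OGAP$ via $G$ and $D$, and let $\Gamma\in\QCMA^{\Pi}$. We construct a function $p$
as in Corollary~\ref{cor:max}.

\emph{Setup.} By repetition, assume that the verifier has completeness $9/10$ and soundness
$1/10$. By padding, assume that on all $x\in\bit^{\le n}$ it has a witness of length $m$ and
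exactly $T\ge1$ oracle gates, with queries in $Z=\bit^{\le N}$. Here $m$, $T$ and $N$ are
polynomials in $n$. Let $\acc(x,w,O)$ be its acceptance probability with an oracle
$O\subseteq Z$. Call $O$ \emph{legal} if it is the restriction to $Z$ of a completion of
$\Pi$. The generator outputs $c=(1^n,G(1^N))$, and we write $d(z)=D(z,G(1^N))$. Thus
$d(z)\in[0,1]$ for all $z\in Z$.

Let $\gamma=(40T)^{-2}$, let $L$ be the least power of two with $L\ge4/\gamma$, and put
\[
 k=m+1,\qquad\delta=2^{-N-5},\qquad
 \tau_\ell=\frac23-\frac{\ell}{3(L+2)}\quad(0\le\ell\le L+2).
\]

\emph{Rules.} A \emph{rule} is a function $g\colon Z\to\{0,\dots,L+1\}$. It defines a random
oracle $R_g\subseteq Z$, which contains each $z$ independently with probability
$U^\delta_{\tau_{g(z)+1},\tau_{g(z)}}(d(z))$. With probability at least
$1-|Z|\delta\ge9/10$, all $z\in Z$ satisfy
\begin{equation}\label{eq:rule}
 d(z)\ge\tau_{g(z)}\ \Rightarrow\ z\in R_g,\qquad
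 d(z)\le\tau_{g(z)+1}\ \Rightarrow\ z\notin R_g .
\end{equation}
In that event $R_g$ is legal, because all thresholds lie in $[1/3,2/3]$.

Let $\mathcal H$ be a family of functions $h\colon Z\to\{1,\dots,L\}$ whose values are
uniform and $(2T+1)k$-wise independent, and whose members have descriptions of polynomial
length. We obtain it from (F3) by embedding $Z$ into a sufficiently large field and keeping
$\log_2L$ bits of each value. A \emph{certificate} $y$ consists of a witness $w$, a function
$h\in\mathcal H$, and a list of at most $k$ exceptions. It describes the rule $g$ that takes
the listed values at the exceptions and equals $h$ elsewhere. Certificates are encoded by
strings of one polynomial length. Define
\[
 p(c,x,y)=\Ex\,\acc(x,w,R_g),
\]
and let $p(c,x,y)=0$ if $y$ encodes no certificate. By Lemmas~\ref{lem:soft}
and~\ref{lem:random}, these are the values of a gap function. They lie in $[0,1]$ for every
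$x\in\bit^{\le n}$.

\emph{No-instances.} If $x\in\Gamma_\NO$, then $\acc(x,w,O)\le1/10$ for every $w$ and every
legal $O$. Hence $p(c,x,y)\le1/10+1/10<1/3$ for every $y$.

\emph{Yes-instances.} Fix $x\in\Gamma_\YES$. For $z\in Z$ and $1\le\ell\le L$, let
$o_z(\ell)=1$ if $d(z)\ge\tau_\ell$, and $o_z(\ell)=0$ if $d(z)\le\tau_{\ell+1}$. At most one
$\ell$ satisfies neither condition. For that $\ell$, let $o_z(\ell)$ be a most frequent
value among the other $L-1$ indices. For $h\colon Z\to\{1,\dots,L\}$, define the oracle
$O_h$ by $O_h(z)=o_z(h(z))$, and call $z$ \emph{ambiguous} if
$\tau_{h(z)+1}<d(z)<\tau_{h(z)}$. Strings in the promise are never ambiguous, and $O_h$ is
legal. Let $q_z(w,O)$ be the query weights from (F4) for the verifier on $(x,w)$.

\begin{claim}
Some $h\in\mathcal H$ has the following property. For every $w\in\bit^m$, one can remove at
most $k$ ambiguous strings so that the set $S$ of the remaining ones satisfies
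$\sum_{z\in S}q_z(w,O_h)<\gamma$.
\end{claim}

\begin{proof}[Proof of the claim]
Let
\[
 \Psi_w(h)=\sum_{(z_1,\dots,z_k)}\ \prod_{i=1}^k q_{z_i}(w,O_h)\,[z_i\text{ is ambiguous}],
\]
where the sum is over ordered tuples of distinct elements of $Z$. First let $h$ be a
uniformly random function. Conditioned on $O_h$, the values $h(z)$ are still independent.
Each $z$ is then ambiguous with probability at most $2/L$, because $o_z$ takes its value at
the ambiguous index on at least $L/2$ indices. The weights are determined by $O_h$ and sum
to $1$. Hence
\[
 \Ex\,\Psi_w(h)\le(2/L)^k\le(\gamma/2)^k .
\]
By the degree bound in (F4), $\Psi_w$ is a linear combination of functions that each depend
on at most $(2T+1)k$ values of $h$. Its expectation is therefore the same for a uniform
$h\in\mathcal H$. Since $2^m(\gamma/2)^k<\gamma^k$, some $h\in\mathcal H$ has
$\Psi_w(h)<\gamma^k$ for all $w$.

Fix this $h$ and any $w$. Remove the $k$ ambiguous strings of largest weight, or all of them
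if there are fewer. Suppose that the remaining weight is at least $\gamma$. Then removing
any fewer than $k$ ambiguous strings also leaves weight at least $\gamma$. Summing over
$z_k,z_{k-1},\dots,z_1$ in turn gives $\Psi_w(h)\ge\gamma^k$, a contradiction.
\end{proof}

Take $h$ from the claim. As $O_h$ is legal, there is a witness $w$ with
$\acc(x,w,O_h)\ge9/10$. Let the exceptions be the strings removed for this $w$. For an
exception $z$, set $g(z)=0$ if $O_h(z)=0$, and $g(z)=L+1$ if $O_h(z)=1$. Every ambiguous $z$
satisfies $\tau_{L+1}<d(z)<\tau_1$, so \eqref{eq:rule} forces $R_g(z)=O_h(z)$ at the
exceptions. It also forces this equality at all strings that are not ambiguous. Thus,
whenever \eqref{eq:rule} holds, $R_g$ differs from $O_h$ only on $S$, and (F4) gives
\[
 \acc(x,w,R_g)\ge\tfrac9{10}-4T\sqrt\gamma=\tfrac8{10}.
\]
For this certificate, $p(c,x,y)\ge\frac9{10}\cdot\frac8{10}>\frac23$. By
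Corollary~\ref{cor:max}, $\Gamma\in\OGAP$.
\end{proof}

\subsection{The strong form of the theorem}

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:strong}
For every $\Gamma\in\PP^{\QCMAH}$ there are a generator $G'$ and a language $H\in\PP$ such
that $\{x:(x,G'(1^{|x|}))\in H\}$ is a completion of $\Gamma$. In particular,
$\QCMAH\subseteq\PP^{\QCMAH}\subseteq\P^{\PP}$.
\end{theorem}

\begin{proof}
Let $\Gamma\in\PP^{\Pi}$ with $\Pi\in\QCMAH$. By Theorem~\ref{thm:closure}, $\Pi\in\OGAP$ via
some $G$ and $D$. Choose a polynomial $N=N(n)$ such that, on inputs of length $n$, the
machine for $\Gamma$ has at most $2^N$ paths and queries only strings in $Z=\bit^{\le N}$.
Let $a=G'(1^n)=G(1^N)$ and $\delta=2^{-2N-5}$. Put each $z\in Z$ into $O$ independently with
probability $U^\delta_{1/3,2/3}(D(z,a))$. Then $O$ is the restriction of a completion of
$\Pi$, except with probability $\varepsilon\le|Z|\delta\le2^{-N-4}$.

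By Lemma~\ref{lem:random}, there is a gap function $f$ with
$f(x,a)=\Ex[\gap(x,O)-1/2]$ for all $x\in\bit^n$. The quantity inside the expectation always
has absolute value at most $2^{N+1}$. If $x\in\Gamma_\YES$, it is at least $1/2$ for every
completion, so
\[
 f(x,a)\ge\frac{1-\varepsilon}2-\varepsilon2^{N+1}>0 .
\]
In the same way, $f(x,a)<0$ if $x\in\Gamma_\NO$. Take $H=\{(x,a):f(x,a)>0\}$, which is in
$\PP$ by (F1).
\end{proof}

\begin{corollary}\label{cor:by}
\textup{(a)} $\QMA^{\QCMAH}\subseteq\P^{\PP}$.
\textup{(b)} If $\PP\subseteq\QCMAH$, then $\CH=\P^{\PP}$, and $\QCMAH=\QCMA_k$ for
some~$k$.
\end{corollary}

\begin{proof}
(a) The proof of $\QMA\subseteq\PP$ in~\cite{MW05} relativizes, and the $\PP$ machine that it
builds depends only on the verifier. Hence $\QMA^{\Pi}\subseteq\PP^{\Pi}$ for every promise
problem $\Pi$, and Theorem~\ref{thm:strong} applies.

(b) The hypothesis gives $\PP^{\PP}\subseteq\PP^{\QCMAH}\subseteq\P^{\PP}$. Since
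$\PP^{\P^{\PP}}=\PP^{\PP}$, induction puts every level of $\CH$ into $\P^{\PP}$. Moreover, a
$\PP$-complete language lies in some $\QCMA_j$, and so
$\QCMAH\subseteq\P^{\PP}\subseteq\QCMA_{j+1}$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item \emph{One counting query.} Toda's algorithm evaluates a single $\#\P$ function, whereas
our generator makes polynomially many adaptive queries. Is
$\QCPH\subseteq\P^{\#\P[1]}$?
\item \emph{Quantum proofs below the top.} Is the $\QMA$ hierarchy contained in $\P^{\PP}$, or
in any fixed level of $\CH$? Our method would need a version of Theorem~\ref{thm:max} for the
largest eigenvalue. The proof given here uses that a sample retains a classical witness with
its full acceptance probability, and we have no substitute for this when the witness is a
quantum state.
\end{enumerate}

\section*{AI methodology}
The proofs and the text of this paper were produced by Claude, an AI system. They have not
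been refereed or checked in a proof assistant.

\end{document}
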